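\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4wide}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\kn}{(k^*)^n}
\newcommand{\Kn}{(K^*)^n}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\kdots}{,\ldots,}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\numberwithin{equation}{section}

\title[Counting solutions of linear equations in a function field]
{Counting solutions of linear equations in a multiplicative group
over a function field}
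\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix an integer $n\geq 2$ and a field $K$ of characteristic $0$. We view $\Kn$
as a group under multiplication of corresponding coordinates, and use bold
letters for tuples. For $\ba=(a_1\kdots a_n)\in\Kn$ and a subgroup $\Ga$ of
$\Kn$ we consider the equation
\begin{equation}\label{eq}
a_1x_1+\cdots+a_nx_n=1\quad\mbox{in $\bx=(x_1\kdots x_n)\in\Ga$.}
\end{equation}
A solution is called \emph{non-degenerate} if no non-empty subsum of the
left-hand side vanishes. Evertse, Schlickewei and Schmidt \cite{ESS} bounded
the number of non-degenerate solutions in terms of $n$ and the rank $r$ of
$\Ga$ alone, and Amoroso and Viada \cite{AV} lowered their bound to
$(8n)^{4n^4(n+r+1)}$.

Our subject is the function field version of this problem. Suppose that $K$ is
a transcendental extension, of any transcendence degree, of an algebraically
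closed field $k$ of characteristic $0$, and that
\begin{equation}\label{rk}
\kn\subset\Ga,\qquad \rank(\Ga/\kn)=r,\qquad 0<r<\infty .
\end{equation}
Here the rank of an abelian group $H$ is $\dim_{\Q}H\otimes\Q$. In this
setting one counts solutions up to constant factors. We write $N(\ba,\Ga)$ for
the number of cosets of $\kn$ in $\Ga$ that contain a non-degenerate solution
of \eqref{eq}, and $N(n,r)$ for the supremum of $N(\ba,\Ga)$ over all
$k,K,\ba,\Ga$ with given $n$ and $r$. Evertse and Zannier \cite{EZ} proved that
\begin{equation}\label{EZbound}
N(n,r)\leq\sum_{i=2}^{n+1}\binom{i}{2}^r-n+1 .
\end{equation}
We know of no better published bound in terms of $n$ and $r$ alone.

We improve the dependence on both parameters, and determine the order of
magnitude of $N(n,r)^{1/r}$ for all $r\leq n$. Our bound can take one more
invariant of $\Ga$ into account. Put
\[
M(\Ga):=\{(c_1\kdots c_n)\in\Z^n:\ x_1^{c_1}\cdots x_n^{c_n}\in k^*
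\mbox{ for all }\bx\in\Ga\},\quad d(\Ga):=n-\rank M(\Ga).
\]
Under \eqref{rk} we have $1\leq d(\Ga)\leq n$, so the choice $d=n$ is always
allowed in the following result.

\head{Theorem 1.}
\emph{Let $K$ be a transcendental extension of an algebraically closed field
$k$ of characteristic $0$. Let $n\geq 2$ and $\ba\in\Kn$, let $\Ga$ be a
subgroup of $\Kn$ with \eqref{rk}, and let $d\geq d(\Ga)$ be an integer. Then
\begin{equation}\label{main}
N(\ba,\Ga)\leq B(n,r,d):=
\frac{\displaystyle\sum_{1\leq j_1<\cdots<j_r\leq n+r-1}j_1j_2\cdots j_r}
{\lceil 1/d\rceil\,\lceil 2/d\rceil\cdots\lceil r/d\rceil}\, .
\end{equation}}

The numerator is a Stirling number of the first kind. Expanding
$(1+2+\cdots+(n+r-1))^r$ shows that it is at most $\binom{n+r}{2}^r/r!$. It is
also at most $r!\binom{n+r-1}{r}^2$, since none of its terms exceeds
$n(n+1)\cdots(n+r-1)$. The denominator is at least $\max(1,r!/d^r)$. Hence
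\begin{equation}\label{simple}
N(\ba,\Ga)\leq\min\left(\frac{1}{r!}\binom{n+r}{2}^r,\
d^r\binom{n+r-1}{r}^2\right),
\end{equation}
and in particular
\begin{equation}\label{ranges}
N(n,r)\leq\Big(\frac{6n^2}{r}\Big)^r\quad\mbox{if $r\leq n$,}\qquad
N(n,r)\leq(16n)^r\quad\mbox{if $r\geq n$.}
\end{equation}
For fixed $n$ and $r\to\infty$ we obtain $N(n,r)\leq(n+o(1))^r$, whereas the
base of the exponential in \eqref{EZbound} is $n(n+1)/2$. For fixed $n$ and
groups with $d(\Ga)=1$, our bound is polynomial in $r$.

In the other direction we prove the following.

\head{Theorem 2.}
\emph{Let $k$ be an algebraically closed field of characteristic $0$, let
$K=k(z)$, and let $n\geq 2$, $r\geq 1$. Each of the following holds for a
suitable $\ba\in\Kn$ and a suitable subgroup $\Ga$ of $\Kn$ with \eqref{rk}:}
\begin{itemize}
\item[(i)] $N(\ba,\Ga)\geq\big(n^2/(11r)\big)^r$;
\item[(ii)] \emph{$N(\ba,\Ga)\geq c(n)\,r^{n(n-1)/2}$, where $c(n)>0$ depends
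only on $n$;}
\item[(iii)] \emph{$d(\Ga)=1$ and $N(\ba,\Ga)\geq\binom{n+r-1}{r}$.}
\end{itemize}
\medskip

The two theorems together give
\begin{equation}\label{sharp}
\Big(\frac{n^2}{11r}\Big)^r\leq N(n,r)\leq\Big(\frac{6n^2}{r}\Big)^r
\quad\mbox{for $1\leq r\leq n$.}
\end{equation}
Thus for fixed $r$ the exact order of $N(n,r)$ is $n^{2r}$, while
\eqref{EZbound} has order $n^{2r+1}$. For $r=n$ we get $N(n,n)=n^ne^{O(n)}$,
while \eqref{EZbound} is $n^{2n}e^{O(n)}$. Among groups with $d(\Ga)=1$, the
largest value of $N(\ba,\Ga)$ lies between $\binom{n+r-1}{r}$ and its square,
for all $n$ and $r$.

When $r$ is much larger than $n$, a gap remains. Theorem 2 suggests the
question whether $N(n,r)\leq\binom{Cn^2+r}{r}$ for all $n$ and $r$, with an
absolute constant $C$. Theorem~1 gives a bound of this form if $r\leq n$ or
$d(\Ga)=1$. We have not been able to decide the general case, nor whether
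$N(n,r)$ is bounded by a polynomial in $r$ for each $n$.

For $n=2$, a coset contains at most one solution with
$a_1x_1/a_2x_2\notin k^*$. By Theorem~1, the number of such solutions is at
most
\[
(r+1)\Big(1+\frac12+\cdots+\frac1{r+1}\Big)\binom{r}{\lfloor r/2\rfloor}
=O\big(2^r\sqrt{r}\,\log 2r\big).
\]
The earlier bound $3^r$ is due to Zannier \cite{Za} for groups
$\Ga_1\times\Ga_1$, and to Evertse and Zannier \cite{EZ} in general. For
$r=2$ it is still the better one, giving $9$ against our $11$.

The idea of letting the exponents range over the constant field, and of
differentiating to obtain algebraic conditions on them, comes from Bombieri,
Mueller and Zannier \cite{BMZ} and Zannier \cite{Za}. We use it in the power
series formulation of \cite{EZ}. There the unknown constant factors are
eliminated by means of Wronskians of degree up to $\binom{n+1}{2}$ in the
exponents. We keep these factors as unknowns, use only the derivatives of
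\eqref{eq} of order less than $n+r$, and apply B\'ezout's theorem with
weights. B\'ezout estimates on jet spaces were used for related problems by
Buium \cite{Bu} and Binyamini \cite{Bi}. The difficulty is that our $n+r$
equations might not isolate the solutions to be counted. To get around this we
pass to a normal cone, as in the theory of excess intersections
\cite[Chapters 6, 12]{Fu}, and apply the Wronskian criterion there.

As in \cite{EZ}, a bound for the number of cosets yields a bound for a number
of linear subspaces. For groups of $S$-units, earlier bounds were given by
Mueller \cite{Mue} for cosets and by Evertse and Gy\H{o}ry \cite{EG} for
subspaces.

\head{Corollary.}
\emph{Under the hypotheses of Theorem 1, the solutions of \eqref{eq} with
$(a_1x_1\kdots a_nx_n)\notin\kn$ can be covered by at most
$B(n,r,d)+2^n-n-2$ proper linear subspaces of $K^n$.}
\medskip

Section 2 contains the main argument, which concerns formal power series.
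Theorem~1 is derived from it in Section 3 for transcendence degree $1$, and in
Section 4 for arbitrary $K$. The examples for Theorem 2 are constructed in
Section 5, and the Corollary is proved in Section 6.

\section{An estimate for formal power series}

In this section $k$ is algebraically closed of characteristic $0$, and
$F:=k((z))$. Derivatives $f',f^{(j)}$ are always taken with respect to $z$, all
other variables being treated as constants. We fix integers $n\geq 2$,
$r\geq 1$, $d\geq 1$ and put
\[
m:=n+r .
\]

Let $K$ be a finite extension of $k(z)$ contained in $F$. It is closed under
differentiation. Let $a_0\kdots a_n$ be non-zero elements of $K\cap k[[z]]$,
and let $\alpha_{ij}$ $(1\leq i\leq n,\ 1\leq j\leq r)$ be elements of
$K\cap(1+zk[[z]])$. With variables $\bU=(U_1\kdots U_r)$ we define
\[
\bA_i^{\bU}:=\exp\Big(\sum_{j=1}^rU_j\log\alpha_{ij}\Big)\in k[\bU][[z]],
\qquad
\omega_i:=\sum_{j=1}^r\frac{\alpha_{ij}'}{\alpha_{ij}}\,U_j
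\qquad(i=1\kdots n),
\]
and $\bA_0^{\bU}:=1$, $\omega_0:=0$. Then
$(\bA_i^{\bU})'=\omega_i\bA_i^{\bU}$. Substituting $\bu\in k^r$ for $\bU$
gives a series $\bA_i^{\bu}\in 1+zk[[z]]$, which for $\bu\in\Z^r$ is the
ordinary product $\alpha_{i1}^{u_1}\cdots\alpha_{ir}^{u_r}$. We make two
assumptions:
\begin{gather}
\mbox{if $\bu\in\Z^r$ and $\bA_1^{\bu}\kdots\bA_n^{\bu}\in k^*$, then
$\bu={\bf 0}$;}\label{H1}\\
\mbox{the $F$-span of the linear forms $\omega_1\kdots\omega_n$ has dimension
$\leq d$.}\label{H2}
\end{gather}

We want to count the set $S$ of those $\bu\in k^r$ for which some
$\xi=(\xi_1\kdots\xi_n)\in k^n$ satisfies, with $\xi_0:=1$,
\begin{align}
&\sum_{i=0}^n\xi_ia_i\bA_i^{\bu}=0,\label{rel}\\
&\sum_{i\in I}\xi_ia_i\bA_i^{\bu}\neq 0\quad
\mbox{whenever $\emptyset\neq I\subsetneq\{0\kdots n\}$.}\label{nd}
\end{align}
Take variables $\bX=(X_1\kdots X_n)$ and write
\[
\Phi:=a_0+\sum_{i=1}^nX_ia_i\bA_i^{\bU}=\sum_{\nu\geq 0}\Phi_\nu z^\nu
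\quad\mbox{with $\Phi_\nu\in k[\bU,\bX]$.}
\]
Let $Z\subset k^m$ be the common zero set of the $\Phi_\nu$. It consists of the
pairs $(\bu,\xi)$ with \eqref{rel}. For $\bu\in S$ we put
$Z_{\bu}:=Z\cap(\{\bu\}\times k^n)$, which is a non-empty affine linear
subspace of $k^m$.

The finiteness of $S$ is Lemma 2 of \cite{EZ}. For completeness we include a
short proof.

\head{Lemma 1.}
\emph{The set $S$ is finite, and for every $\bu\in S$ the set $Z_{\bu}$ is an
irreducible component of $Z$.}

\head{Proof.}
We first recall a standard fact: elements of $F^*$ that have their logarithmic
derivatives in $K$ and lie in different classes modulo $K^*$ are linearly
independent over $K$. Indeed, take a shortest relation among such elements.
After absorbing the coefficients it reads $g_1+\cdots+g_p=0$ with $p\geq 2$.
Differentiation gives $\sum_{i=2}^p(g_i'/g_i-g_1'/g_1)g_i=0$. This relation is
shorter, so its coefficients vanish. Hence $g_2/g_1\in k^*$, a contradiction.

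Now let $(\bu,\xi)$ satisfy \eqref{rel} and \eqref{nd}. The terms of
\eqref{rel} are non-zero and have their logarithmic derivatives in $K$. By the
above fact, the terms in each class modulo $K^*$ have sum $0$, and by
\eqref{nd} there is only one class. Since $a_0\in K^*$, it follows that
$\bA_i^{\bu}\in K^*$ for all $i$. Taking residues in
$d\bA_i^{\bu}/\bA_i^{\bu}=\sum_ju_j\,d\alpha_{ij}/\alpha_{ij}$, we get
\[
\sum_{j=1}^rv(\alpha_{ij})u_j=v(\bA_i^{\bu})\in\Z
\]
for $i=1\kdots n$ and every normalized valuation $v$ of $K/k$. This linear
system has integer coefficients. By \eqref{H1} the associated homogeneous
system has no non-zero solution in $\Z^r$, so its rank is $r$. Therefore
$S\subset\Q^r$.

Condition \eqref{nd} defines a Zariski open subset $Z^\circ$ of $Z$, and $S$ is
its projection to $k^r$. So $S$ is constructible. If $S$ were infinite, one of
the coordinates would take on $S$ all values in $k$ with finitely many
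exceptions, contrary to $S\subset\Q^r$. Hence $S$ is finite.

Finally, let $\bu\in S$ and let $Z'$ be an irreducible component of $Z$
containing $Z_{\bu}$. The set $Z'\cap Z^\circ$ is non-empty, hence dense in
$Z'$, and its projection to $k^r$ is finite. So the projection is constant on
$Z'$, and $Z'=Z_{\bu}$.\qed
\medskip

Define polynomials $q_{ij}\in k[[z]][\bU]$ for $0\leq i\leq n$, $j\geq 0$ by
\[
q_{i0}:=a_i,\qquad q_{i,j+1}:=q_{ij}'+\omega_iq_{ij}.
\]
Then
\begin{equation}\label{der}
\Phi^{(j)}=q_{0j}+\sum_{i=1}^nq_{ij}X_i\bA_i^{\bU}\quad\mbox{for $j\geq 0$.}
\end{equation}
We introduce further variables $\La=(\La_{ij})_{1\leq i\leq n,\,0\leq j<m}$ and
put
\begin{equation}\label{defP}
P_j:=q_{0j}+\sum_{i=1}^n(q_{ij}+\La_{ij})X_i\quad(j=0\kdots m-1),\qquad
\bP:=(P_0\kdots P_{m-1}).
\end{equation}
The perturbation by $\La$ will allow us to count the components $Z_{\bu}$ of
all dimensions at once.

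We need B\'ezout's theorem for two groups of variables (see \cite{MS}). Consider
$r+n$ polynomial equations in $(t_1\kdots t_r,X_1\kdots X_n)$ over an
algebraically closed field of characteristic $0$. Suppose that the $j$-th
equation has total degree at most $\delta_j$ in $t_1\kdots t_r$ and total
degree at most $1$ in $X_1\kdots X_n$. Then the number of isolated solutions is
at most the coefficient of $x^ry^n$ in $\prod_j(\delta_jx+y)$.

\head{Lemma 2.}
\emph{Let $\ell\in k[\bU]$. There is a non-zero polynomial $G$ in the variables
$\bY=(Y_0\kdots Y_{m-1})$, $\La$, $T$, with coefficients in $k[[z]]$, such that
\begin{equation}\label{elim}
G(\bP,\La,\ell)=0,\qquad \deg_TG\leq B(n,r,d).
\end{equation}}

\noindent{\bf Proof.}
Put $E:=F(\La)$. If $P_0\kdots P_{m-1}$ are algebraically dependent over $E$,
then clearing denominators in a relation between them gives a suitable $G$ not
involving $T$. Assume that they are algebraically independent, so that
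$E(\bU,\bX)$ is a finite extension of $E(\bP)$. It suffices to prove
\begin{equation}\label{deg}
[E(\bU,\bX):E(\bP)]\leq B(n,r,d),
\end{equation}
for then $G$ is obtained by clearing denominators in the minimal polynomial of
$\ell$ over $E(\bP)$.

For $l\geq 1$, let $V_l$ be the $F$-span of the linear forms
$\omega_i,\omega_i'\kdots\omega_i^{(l-1)}$ $(i=1\kdots n)$. By \eqref{H2}, all
$\omega_i$ are $F$-linear combinations of at most $d$ among them.
Differentiating these expressions, we find that $\dim V_l\leq ld$. Choose a
basis $y_1\kdots y_r$ of the space of linear forms in $\bU$ over $F$ such that
each of the spaces $V_1\subset V_2\subset\cdots$ is spanned by an initial
segment of the basis. Adjoin elements $t_1\kdots t_r$ with
\[
t_a^{\lceil a/d\rceil}=y_a\quad(a=1\kdots r).
\]
Then $\bt=(t_1\kdots t_r)$ and $\bX$ are independent variables over $E$, and
\begin{equation}\label{roots}
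[E(\bt,\bX):E(\bU,\bX)]=\prod_{a=1}^r\lceil a/d\rceil .
\end{equation}
The form $\omega_i^{(l-1)}$ is a linear combination of the $y_a$ with
$a\leq ld$, so it has degree at most $l$ in $\bt$. By induction on $j$, the
polynomial $q_{ij}$ is an $F$-linear combination of products
$\omega_i^{(l_1-1)}\cdots\omega_i^{(l_p-1)}$ with $p\geq 0$ and
$l_1+\cdots+l_p\leq j$. Hence $P_j$ has degree at most $j$ in $\bt$. It has
degree at most $1$ in $\bX$.

As the characteristic is $0$, the degree $[E(\bt,\bX):E(\bP)]$ equals the
number of points in a general fibre of the map $(\bt,\bX)\mapsto\bP$ over an
algebraic closure of $E$. By B\'ezout's theorem this number is at most the
coefficient of $x^ry^n$ in $\prod_{j=0}^{m-1}(jx+y)$, which is the numerator in
\eqref{main}. Dividing by \eqref{roots} we obtain \eqref{deg}.\qed
\medskip

The next lemma is the reason why $m$ derivatives are enough.

\head{Lemma 3.}
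\emph{Let $L$ be an extension of $k$ of transcendence degree $m$. Let
$\xi_1\kdots\xi_n\in L$ and $\phi\in L[[z]]$, and suppose that $L$ is generated
over $k$ by the $\xi_i$ and the coefficients of $\phi$. Let
$b_1\kdots b_n\in F^*$. Then the elements
\[
Q_j:=\phi^{(j)}+\sum_{i=1}^n\La_{ij}\xi_ib_i\qquad(j=0\kdots m-1)
\]
of $L((z))(\La)$ are algebraically independent over $F(\La)$.}

\head{Proof.}
After renumbering, we may assume that $\xi_1\kdots\xi_s$ is a transcendence
basis of $k(\xi_1\kdots\xi_n)$ over $k$, where possibly $s=0$. Put $p:=m-s$.
There is a transcendence basis $\theta_1\kdots\theta_m$ of $L/k$ in which
$\theta_1\kdots\theta_p$ are coefficients of $\phi$ and $\theta_{p+i}=\xi_i$
for $i=1\kdots s$. Let $D_a$ be the derivation of $L/k$ extending
$\partial/\partial\theta_a$. We let it act on $L((z))$ coefficientwise, and on
$L((z))(\La)$ by setting $D_a\La_{ij}=0$. Then $D_a$ vanishes on $F(\La)$ and
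commutes with differentiation with respect to $z$.

The series $D_1\phi\kdots D_p\phi$ are linearly independent over $L$, since
their coefficients in the positions of $\theta_1\kdots\theta_p$ form the
identity matrix. The field of constants of $L((z))$ is $L$, so their Wronskian
\[
W:=\det\big((D_a\phi)^{(j)}\big)_{1\leq a\leq p,\ 0\leq j<p}
\]
is non-zero. Now consider $\Delta:=\det(D_aQ_j)_{1\leq a\leq m,\ 0\leq j<m}$,
where
\[
D_aQ_j=(D_a\phi)^{(j)}+\sum_{i=1}^n\La_{ij}b_iD_a\xi_i .
\]
This is a polynomial in $\La$, and $\La_{ij}$ occurs only in column $j$. The
coefficient of $\La_{1,p}\La_{2,p+1}\cdots\La_{s,m-1}$ in $\Delta$ is therefore
the determinant with columns $\big((D_a\phi)^{(j)}\big)_a$ for $0\leq j<p$,
followed by $(b_iD_a\xi_i)_a$ for $1\leq i\leq s$. The column
$(b_iD_a\xi_i)_a$ is $b_i$ times the $(p+i)$-th unit vector. So this
coefficient is $b_1\cdots b_sW$, and $\Delta\neq 0$.

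Suppose that $H(Q_0\kdots Q_{m-1})=0$ for a non-zero $H\in F(\La)[\bY]$, chosen
of least total degree. Applying $D_1\kdots D_m$ and using $\Delta\neq 0$, we
see that every $\partial H/\partial Y_j$ vanishes at $(Q_0\kdots Q_{m-1})$. By
minimality these partial derivatives are zero. Then $H$ is a non-zero constant,
which is absurd.\qed

\head{Proposition.}
\emph{Under the assumptions \eqref{H1} and \eqref{H2} we have
$|S|\leq B(n,r,d)$.}

\head{Proof.}
Since $S$ is finite, some linear form $\ell\in k[\bU]$ is injective on $S$.
Take $G$ as in Lemma 2 and write
\[
G=G_h+G_{h+1}+\cdots,\qquad G_h\neq 0,
\]
where $G_i$ is homogeneous of degree $i$ in the variables $(\bY,\La)$ jointly.
We shall prove that for every $\bu\in S$,
\begin{equation}\label{claim}
G_h(\bY,\La,\ell(\bu))=0\quad\mbox{identically in $\bY$ and $\La$.}
\end{equation}
This implies the Proposition. Indeed, some monomial in $(\bY,\La)$ has as its
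coefficient in $G_h$ a non-zero element of $k[[z]][T]$. That polynomial has
degree at most $B(n,r,d)$, and by \eqref{claim} it has the $|S|$ distinct roots
$\ell(\bu)$.

Fix $\bu\in S$ and put $s:=\dim Z_{\bu}$, so that $s\leq n<m$. We first
construct a field to which Lemma 3 applies. Let $\cO$ be the localization of
$k[\bU,\bX]$ at the prime ideal of $Z_{\bu}$, and let $\fm$ be its maximal
ideal. The ring $\cO$ has dimension $m-s$, and its residue field $k(Z_{\bu})$
has transcendence degree $s$ over $k$. Let $J$ be the ideal of $\cO$ generated
by all $\Phi_\nu$. By Lemma 1, $J$ is $\fm$-primary. Consider the graded ring
\[
R:=\bigoplus_{i\geq 0}J^i/\fm J^i .
\]
It is the quotient of $\bigoplus_{i\geq 0}J^i/J^{i+1}$ by a nilpotent ideal,
and the latter ring has the same Krull dimension as $\cO$
\cite[Theorem 15.7]{Ma}. So $R$ is a finitely generated $k(Z_{\bu})$-algebra of
dimension $m-s$. Choose a prime ideal ${\mathfrak p}$ with
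$\dim R/{\mathfrak p}=m-s$, and let $L$ be the quotient field of
$R/{\mathfrak p}$. The transcendence degree of $L$ over $k$ is $s+(m-s)=m$.

Let $\psi_i:J^i\to L$ be the natural maps, where $J^0=\cO$. They are $k$-linear
and satisfy
\begin{equation}\label{psi}
\psi_i(J^{i+1})=0,\qquad
\psi_{i+j}(f_1f_2)=\psi_i(f_1)\psi_j(f_2)\quad(f_1\in J^i,\ f_2\in J^j).
\end{equation}
We write $J^i[[z]][\La]$ for the set of elements of $\cO[[z]][\La]$ with all
their coefficients in $J^i$. Applying $\psi_i$ to the coefficients gives maps
$J^i[[z]][\La]\to L[[z]][\La]$. These satisfy the same rules \eqref{psi} and
commute with differentiation. Put
\[
\xi_i:=\psi_0(X_i)\in L,\qquad \phi:=\psi_1(\Phi)\in L[[z]].
\]
We have $\psi_0(U_j)=u_j\in k$, and $R$ is generated over $k(Z_{\bu})$ by the
classes of the $\Phi_\nu$ in $J/\fm J$. Hence $L$ is generated over $k$ by the
$\xi_i$ and the coefficients of $\phi$. Since $m>s$, we can choose $g\in J$
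with $\gamma:=\psi_1(g)\neq 0$.

Now apply to the identity in \eqref{elim} the homomorphism of
$k[[z]][\bU]$-algebras
\[
k[[z]][\bU,\bX,\La]\to\cO[[z]][\La],\qquad
X_i\mapsto X_i\bA_i^{\bU},\quad \La_{ij}\mapsto g\La_{ij}.
\]
By \eqref{der} and \eqref{defP}, the image of $P_j$ is
\[
\tilde{P}_j:=\Phi^{(j)}+g\sum_{i=1}^n\La_{ij}X_i\bA_i^{\bU}\in J[[z]][\La].
\]
We obtain $\sum_{i\geq h}G_i(\tilde{P}_0\kdots\tilde{P}_{m-1},g\La,\ell)=0$,
where the term with index $i$ belongs to $J^i[[z]][\La]$. The map $\psi_h$
annihilates the terms with $i>h$. So by \eqref{psi},
\[
G_h\big(\psi_1(\tilde{P}_0)\kdots\psi_1(\tilde{P}_{m-1}),
\gamma\La,\ell(\bu)\big)=0,\qquad
\psi_1(\tilde{P}_j)=\phi^{(j)}+\gamma\sum_{i=1}^n\La_{ij}\xi_i\bA_i^{\bu}.
\]
This is an identity in $L[[z]][\La]$, in which we may replace $\La$ by
$\gamma^{-1}\La$. It then reads
\[
G_h(Q_0\kdots Q_{m-1},\La,\ell(\bu))=0,
\]
where the $Q_j$ are those of Lemma 3 with $b_i=\bA_i^{\bu}$. By that lemma they
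are algebraically independent over $F(\La)$, and \eqref{claim} follows.\qed

\section{Proof of Theorem 1 for transcendence degree $1$}

We begin with a reduction that is valid in any transcendence degree. The number
$B(n,r,d)$ is clearly non-decreasing in $d$. It is also non-decreasing in $r$:
on passing from $r$ to $r+1$, the numerator in \eqref{main} is multiplied by at
least $n+r$, and the denominator by at most $r+1$. In particular
$B(n,r,d)\geq B(n,1,d)\geq 1$.

Let $\bx_1\kdots\bx_N$ be non-degenerate solutions of \eqref{eq} in distinct
cosets of $\kn$. We have to show that $N\leq B(n,r,d)$, and may suppose that
$N\geq 2$. Replace $\Ga$ by the group generated by $\kn$ and
$\bx_1\kdots\bx_N$. Replace $K$ by the field generated over $k$ by the $a_i$
and the coordinates of these solutions. The rank of $\Ga/\kn$ stays positive,
and neither this rank nor $d(\Ga)$ increases. By the monotonicity just noted,
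we may thus assume that $\Ga$ and $K$ are generated in this way.

Now let $K$ have transcendence degree $1$ over $k$. The group $\Ga/\kn$ is
finitely generated, and it is torsion-free because $k$ is algebraically closed.
Let $(\alpha_{1j}\kdots\alpha_{nj})\in\Ga$ $(j=1\kdots r)$ represent a basis of
it. Choose a place of $K/k$ at which all $a_i$ and $\alpha_{ij}$ are units, and
a local parameter $z\in K$ at this place. Then $K$ is a finite extension of
$k(z)$, and expansion in powers of $z$ embeds it in $k((z))$. After multiplying
the $\alpha_{ij}$ by constants we have $\alpha_{ij}\in 1+zk[[z]]$. Put
$a_0:=-1$.

We check the assumptions of Section 2. Condition \eqref{H1} holds because we
have chosen a basis of $\Ga/\kn$. If $(c_1\kdots c_n)\in M(\Ga)$, then
$\prod_i\alpha_{ij}^{c_i}\in k^*$ for each $j$, and logarithmic differentiation
gives $\sum_ic_i\omega_i=0$. So the $\omega_i$ satisfy $n-d(\Ga)$ independent
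linear relations, which proves \eqref{H2}.

Each of $\bx_1\kdots\bx_N$ has the form
$(\xi_1\bA_1^{\bu}\kdots\xi_n\bA_n^{\bu})$ with $\xi\in\kn$ and $\bu\in\Z^r$,
and the $N$ vectors $\bu$ are distinct. Equation \eqref{eq} becomes
\eqref{rel}. Non-degeneracy gives \eqref{nd} for the sets $I$ not containing
$0$, and the other sets are dealt with by taking complements. Thus the $N$
vectors $\bu$ belong to $S$, and the Proposition yields
$N\leq B(n,r,d)$.\qed

\section{Proof of Theorem 1 in the general case}

We use a specialization argument similar to that of \cite[Section 4]{EZ}, but
restrict to a curve in one step. Let $\bx_l=(x_{1l}\kdots x_{nl})$
$(l=1\kdots N)$, $\Ga$ and $K$ be as in the reduction of Section 3. Adjoin to
$k$ the $a_i$, the $x_{il}$, all non-empty subsums $\sum_{i\in I}a_ix_{il}$,
and the inverses of all these elements. The resulting subring of $K$ is the
coordinate ring $k[V]$ of an irreducible affine variety $V$, and
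$\Ga\subset(k[V]^*)^n$.

For each pair $l\neq l'$, choose an index $i$ such that
$\tau_{ll'}:=x_{il}/x_{il'}$ is not in $k$. The condition
$\tau_{ll'}(P)\neq\tau_{ll'}(Q)$ defines a non-empty open subset of the
irreducible variety $V\times V$. So there are points $P,Q\in V(k)$ satisfying
all these conditions at once. Any two points of an irreducible variety lie on
an irreducible curve contained in it \cite[\S 6, Lemma]{Mum}. Let $C\subset V$
be such a curve through $P$ and $Q$.

Restriction to $C$ is a homomorphism of $k$-algebras $k[V]\to k(C)$. It maps
$\ba$ to a tuple $\tilde{\ba}\in(k(C)^*)^n$, and $\Ga$ onto a subgroup
$\tilde{\Ga}$ of $(k(C)^*)^n$ containing $\kn$. The images of
$\bx_1\kdots\bx_N$ solve the equation with coefficients $\tilde{\ba}$. They are
non-degenerate, since all subsums are units of $k[V]$. They lie in distinct
cosets, since no $\tau_{ll'}$ is constant on $C$. Moreover,
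$0<\rank(\tilde{\Ga}/\kn)\leq r$, and $M(\Ga)\subset M(\tilde{\Ga})$ gives
$d(\tilde{\Ga})\leq d$. By the result of Section 3 and monotonicity,
\[
N\leq N(\tilde{\ba},\tilde{\Ga})\leq B(n,r,d).
\]
Theorem 1 is proved.\qed

\section{Proof of Theorem 2}

It is convenient to work with homogeneous relations. In each example we choose
$b_0\kdots b_n\in k(z)^*$ and put $a_i:=-b_i/b_0$. Let $\bx\in\Ga$ and
$x_0:=1$. The coset of $\bx$ contains a non-degenerate solution of \eqref{eq}
as soon as there is a relation
\begin{equation}\label{hom}
\xi_0b_0x_0+\cdots+\xi_nb_nx_n=0\qquad(\xi_0\kdots\xi_n\in k)
\end{equation}
in which no proper non-empty subsum vanishes. We shall repeatedly use the
following remark. If some functions satisfy, up to a scalar, exactly one
$k$-linear relation, and all its coefficients are non-zero, then this relation
has no vanishing proper non-empty subsum.

For $q\geq 1$, let $\lambda_{q,1}\kdots\lambda_{q,q}$ be the Lagrange
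interpolation polynomials for the nodes $-1\kdots-q$. They form a basis of the
space of polynomials of degree $<q$, and
\begin{equation}\label{lag}
f=\sum_{i=1}^qf(-i)\lambda_{q,i}\quad\mbox{whenever $\deg f<q$.}
\end{equation}
For $\rho\geq 0$, let $H_\rho$ be the group generated by $k^*$ and
$z-1\kdots z-\rho$.

\head{Part (i) for $r\leq(n+1)/2$.}
Put $p:=\lceil(n+1)/2\rceil$ and $q:=\lfloor(n+1)/2\rfloor$. Since $q\geq r$,
we can write $q=q_1+\cdots+q_r$ with
\[
q_j\geq\lfloor q/r\rfloor\geq\frac{q}{2r}\geq\frac{n}{4r}.
\]
Divide $\{0\kdots n\}$ into sets $I_0,I_1\kdots I_r$ of cardinalities
$p,q_1\kdots q_r$, with $0\in I_0$. For the $b_i$ with $i\in I_0$ take
$\lambda_{p,1}(z)\kdots\lambda_{p,p}(z)$. For the $b_i$ with $i\in I_j$,
$j\geq 1$, take $\lambda_{q_j,1}(z^p)\kdots\lambda_{q_j,q_j}(z^p)$. To
$\bu\in\Z^r$ we associate the tuple $\bx$ with $x_i=1$ for $i\in I_0$ and
$x_i=z^{u_j}$ for $i\in I_j$. These tuples together with $\kn$ generate a group
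$\Ga$ satisfying \eqref{rk}, and different $\bu$ give different cosets.

Consider the $\prod_j(pq_j)$ distinct vectors $\bu$ with
\[
u_j=s_j-pt_j,\qquad 0\leq s_j<p,\quad 0\leq t_j<q_j\qquad(j=1\kdots r),
\]
and fix one of them. The terms $b_ix_i$ with $i\in I_0$ form a basis of the
span of $1,z\kdots z^{p-1}$. Those with $i\in I_j$ form a basis of the span of
the $z^{u_j+pt}$ $(0\leq t<q_j)$. These two spaces intersect in $kz^{s_j}$. So
up to a scalar there is exactly one relation $R_j$ among the terms with
$i\in I_0\cup I_j$. By \eqref{lag}, all its coefficients are non-zero.

Let $\emptyset\neq I\subsetneq\{0\kdots n\}$. The sets $I_0\cup I_j$ cover
$\{0\kdots n\}$ and have a common element, so one of them meets both $I$ and
its complement. The subsum over $I$ of the corresponding relation $R_j$ is then
non-zero. Hence the relations \eqref{hom} whose subsum over $I$ vanishes form a
proper subspace of the space of all relations \eqref{hom}. As $k$ is infinite,
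some relation lies in none of these finitely many subspaces. We conclude that
\[
N(\ba,\Ga)\geq\prod_{j=1}^r(pq_j)\geq\Big(\frac{n^2}{8r}\Big)^r .
\]

\head{Part (i) for $r>(n+1)/2$, and part (ii).}
Write $r=\rho_1+\cdots+\rho_n$ with
$\lceil r/n\rceil\geq\rho_1\geq\cdots\geq\rho_n\geq\lfloor r/n\rfloor$. Put
\[
\Ga:=H_{\rho_1}\times\cdots\times H_{\rho_n},\qquad
b_i:=(z-1)^{i-1}\quad(i=1\kdots n).
\]
Then \eqref{rk} holds. Call a tuple $(g_1\kdots g_n)$ of monic polynomials
\emph{admissible} if $g_i\in b_iH_{\rho_i}$ for all $i$ and the degrees of the
$g_i$ are $0,1\kdots n-1$ in some order. There are finitely many admissible
tuples, and each is a basis of the space of polynomials of degree $<n$. Choose
$b_0$ in this space so that all its coordinates with respect to all these bases
are non-zero. Then every admissible tuple gives a relation \eqref{hom}, with
$x_i=g_i/b_i$, in which no proper non-empty subsum vanishes. Different tuples
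give different cosets. So $N(\ba,\Ga)$ is at least the number $A$ of admissible
tuples.

If $(n+1)/2<r<n$, then $g_1\kdots g_r$ may be any permutation of
$b_1\kdots b_r$. Hence
\[
A\geq r!\geq\Big(\frac{r}{e}\Big)^r\geq\Big(\frac{n^2}{4er}\Big)^r
\geq\Big(\frac{n^2}{11r}\Big)^r .
\]

If $r\geq n$, then $\rho_i\geq 1$ and $b_iH_{\rho_i}=H_{\rho_i}$ for all $i$.
For $\rho,j\geq 1$, the number of monic polynomials of degree $j-1$ in $H_\rho$
is
\begin{equation}\label{count}
\binom{j+\rho-2}{\rho-1}\geq
\max\left(\frac{j^{\rho-1}}{(\rho-1)!},\ \frac{\rho^{\,j-1}}{(j-1)!}\right).
\end{equation}
We use the first of these lower bounds, sum over the permutations $\pi$ of
$\{1\kdots n\}$, and apply the inequality between the arithmetic and geometric
means. This gives
\[
A\geq\sum_\pi\prod_{i=1}^n\frac{\pi(i)^{\rho_i-1}}{(\rho_i-1)!}
\geq n!\prod_{i=1}^n\frac{(n!)^{(\rho_i-1)/n}}{(\rho_i-1)!}
=\frac{(n!)^{r/n}}{\prod_{i=1}^n(\rho_i-1)!}.
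\]
Since $n!\geq(n/e)^n$ and $(\rho_i-1)!\leq(r/n)^{\rho_i}$, we get
$A\geq(n^2/(er))^r$. This completes the proof of (i).

For $r\geq n$ we also have $\rho_i\geq r/(2n)$. The second lower bound in
\eqref{count} therefore gives
\[
A\geq\prod_{i=1}^n\frac{\rho_i^{\,i-1}}{(i-1)!}\geq c(n)\,r^{n(n-1)/2}.
\]
By (i), the values $r<n$ are covered after decreasing $c(n)$. This proves (ii).

\head{Part (iii).}
Take $b_{i-1}:=\lambda_{n,i}$ for $i=1\kdots n$, $b_n:=1$, and
$\Ga:=(k^*)^{n-1}\times H_r$. Then \eqref{rk} holds and $d(\Ga)=1$. The group
$H_r$ contains $\binom{n+r-1}{r}$ monic polynomials $f$ of degree $<n$, and
none of them vanishes at any of the nodes $-1\kdots-n$. For each such $f$,
identity \eqref{lag} is a relation \eqref{hom}, with $\bx=(1\kdots 1,f)$, in
which no proper non-empty subsum vanishes. These tuples $\bx$ lie in different
cosets, and (iii) follows.\qed

\section{Proof of the Corollary}

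The deduction is the same as in \cite[Section 5]{EZ}. Let $\bx$ be a
non-degenerate solution of \eqref{eq} with $(a_1x_1\kdots a_nx_n)\notin\kn$.
The solutions in its coset are the tuples $(\xi_1x_1\kdots\xi_nx_n)$ with
$\xi\in\kn$ and $\sum_i\xi_ia_ix_i=1$. These vectors $\xi$ cannot span $k^n$,
for otherwise Cramer's rule would give $a_ix_i\in k$ for all $i$. So they all
satisfy one non-trivial equation $\sum_ic_i\xi_i=0$ with $c_i\in k$, and the
solutions in the coset lie in the hyperplane $\sum_i(c_i/x_i)X_i=0$ of $K^n$.
By Theorem 1, at most $B(n,r,d)$ hyperplanes are needed for all such cosets.

A degenerate solution lies in one of the hyperplanes $\sum_{i\in I}a_iX_i=0$
with $I\subset\{1\kdots n\}$ and $2\leq|I|\leq n-1$. There are $2^n-n-2$ of
these, which gives the stated bound.\qed

\end{document}
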